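\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convexity of relative entropy without nesting,\\ and a sharp threshold at R\'enyi order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum null energy condition (QNEC) says that relative entropy to the vacuum is convex when a cut of a null plane is pushed to the future. We prove that the deformation need not have a sign. For every normal state, relative entropy is a convex function of the cut, also along families of cuts that cross. The same holds for the sandwiched R\'enyi divergences of order $\alpha>1$ wherever they are finite. We also treat arbitrary translations of a wedge. The divergence is convex along spacelike lines for $1\le\alpha\le2$, and along timelike segments on which it is finite for $\alpha\ge2$. Both ranges of $\alpha$ are sharp.
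\end{abstract}

\section{Introduction}

\subsection{Previous results}
Ciolli, Longo and Ruzzi \cite{CLR} computed the relative entropy $S(\lambda)$ between a coherent state of the free scalar field and the vacuum on a null translated wedge. They deduced the QNEC, $S''(\lambda)\ge0$. The strongest extensions of this inequality known to us are the following.

\begin{itemize}
\item For any half-sided modular inclusion, the QNEC was proved under a finite energy assumption by Ceyhan and Faulkner \cite{CF}, following Wall \cite{Wa}. Hollands and Longo \cite{HL} gave another proof. Faulkner \cite{F1} proved it for all normal states.
\item The analogue for the sandwiched R\'enyi divergence $D_\alpha$ was conjectured in \cite{La} and established for free fields in \cite{MRS}, which also gives counterexamples for $\alpha<1$. In general, Kibe and Roy \cite{KR1} proved it for integer $\alpha\ge2$, and Faulkner \cite{F2} for all $\alpha>1$.
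\item Mixed derivatives in two future null deformations are non-negative for $\alpha=1$ \cite{CTT,CF}. This fails for R\'enyi divergences \cite{KR2}.
\item Hollands, Longo and Morsella \cite{HLM} proved a quantum dominant energy condition, conjectured in \cite{Wa}, for a dense class of states. It includes convexity of $D_1$ under spacelike translations. Combined with \cite{F1}, their argument applies to all normal states.
\end{itemize}

These general theorems concern deformations that shrink the algebra. For null cuts, they show that the Hessian is non-negative on deformation profiles of one sign. They do not show that it is positive semidefinite. They also do not cover non-null translations when $\alpha>1$.

\subsection{New results}
Let $M\subset B(\cH)$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, and let $\omega=\ip{\Omega}{\cdot\,\Omega}$. A \emph{translation system} consists of strongly commuting self-adjoint operators $P_1,\dots,P_\ell\ge0$ with $P_j\Omega=0$, and signs $\e_j=\pm1$, subject to the following condition. With
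\[
U(a)=\exp\Big(i\sum_j\e_ja_jP_j\Big),\qquad \tau_a=\Ad U(a),\qquad M(a)=\tau_a(M)\qquad(a\in\R^\ell),
\]
we have $M(a)\subset M$ whenever $a\ge0$ componentwise. There are two main examples.

\emph{Null cuts.} All $\e_j=+1$, and $M(a)$ is the algebra of the cut $C_0+\sum_j a_jf_j$ of a null plane, where the profiles $f_j$ are non-negative.

\emph{Wedge systems.} Here $\ell=2$, the indices are written $\pm$, and $\e_\pm=\pm1$. In a quantum field theory, $M$ is the algebra of the wedge $W=\{x^1>|x^0|\}$, $P_\pm=P^0\mp P^1$, and $U(a)$ translates by $(a_+-a_-,\,a_++a_-,0,\dots,0)$. A direction $v$ is spacelike if $v_+v_->0$ and timelike if $v_+v_-<0$.

For a normal state $\psi$ on $B(\cH)$ and $1\le\alpha<\infty$, put
\[
D_\alpha(a)=D_\alpha\big(\psi|_{M(a)}\,\big\|\,\omega|_{M(a)}\big)\in[0,\infty].
\]
Here $D_1=S$ is Araki's relative entropy. Call $v\in\R^\ell$ \emph{$\alpha$-admissible} if
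\[
(2-\alpha)\,v_jv_k\ge0\qquad\text{whenever }\e_j\ne\e_k .
\]
If all the signs $\e_j$ agree, every direction is admissible for every $\alpha$.

\begin{theorem}\label{main}
Let $\psi$ be a normal state, $1\le\alpha<\infty$, $a\in\R^\ell$, and let $v$ be $\alpha$-admissible. Then $t\mapsto D_\alpha(a+tv)$ is convex on every interval on which it is finite. If $\alpha=1$, or if $v\ge0$, it is convex as a function $\R\to[0,\infty]$.

In particular, if all $\e_j$ agree, then $a\mapsto S(\psi|_{M(a)}\|\omega|_{M(a)})$ is jointly convex on $\R^\ell$ for every normal state.
\end{theorem}

For null cuts this gives, wherever $D_\alpha$ is twice differentiable,
\[
|\partial_j\partial_kD_\alpha|^2\le(\partial_j^2D_\alpha)(\partial_k^2D_\alpha).
\]
At $\alpha=1$ this is an upper bound on the mixed derivative that strong superadditivity bounds from below. Section~\ref{sec:geo} gives two geometric applications: arbitrary continuous null cuts for the free field, and null rotations of a wedge in any theory with the Bisognano--Wichmann property.

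For wedge systems the admissibility condition is optimal.

\begin{theorem}\label{sharp}
Consider any wedge system with $P_+P_-\ne0$, for instance the massive free field.
\begin{itemize}
\item[(a)] Let $1\le\alpha<2$ and let $v$ be timelike. There is a normal state for which $D_\alpha$ is finite on $[0,\infty)^2$ and is not convex there in the direction $v$.
\item[(b)] Let $2<\alpha<\infty$ and let $v$ be spacelike. The same conclusion holds in some finite tensor power of the system.
\end{itemize}
\end{theorem}

Thus the convexity statements that hold in every theory are exactly these:
\begin{center}
\begin{tabular}{l|ccc}
deformation & $1\le\alpha<2$ & $\alpha=2$ & $2<\alpha<\infty$\\ \hline
along a null plane, profile of any sign & yes & yes & yes\\
spacelike translation & yes & yes & no\\
timelike translation & no & yes & yes
\end{tabular}
\end{center}
The first row for profiles of one sign, and the second row at $\alpha=1$, are the known results listed above. The column $\alpha=2$ follows from the spectral theorem, as in \cite{KR1}. The timelike failure at $\alpha=1$ for the free field can be read off from the formula in \cite{CLR}. To our knowledge the remaining statements are new. For $\alpha>1$ and non-nested algebras we assume finiteness along the segment; we do not prove that finiteness at its endpoints suffices.

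Our proofs do not use the earlier QNEC theorems, but they build on ideas from them. The $L^p$ semigroup, and a Ward identity at integer order, appear in \cite{KR1}. The state with density $x^p$ governs the first derivative in \cite{KR1,F2}. Lemma~\ref{sign} is a form of the argument of \cite{Wa,CF,HLM} in which energy is boosted away by relative modular flow. The new ingredients are the bounded one-sided null energies of Lemma~\ref{tame} and the second-order formula \eqref{second}.

\section{Preliminaries}

Inner products are antilinear in the first variable. Let $\Delta$, $J$ and $\sigma_t=\Ad\Delta^{it}$ be the modular objects of $(M,\Omega)$. Borchers' theorem \cite{Bo1} gives
\begin{equation}\label{borchers}
P_j\Delta^{it}=e^{2\pi\e_jt}\Delta^{it}P_j,\qquad JU(a)J=U(-a).
\end{equation}
Let $\Dom\delta_j$ be the set of $m\in M$ that preserve $\Dom P_j$ and have bounded commutator with $P_j$. Equivalently, $s\mapsto\tau_{se_j}(m)$ is strongly differentiable \cite[Prop.~3.2.55]{BR}. Its derivative at $0$ is $\delta_jm=i\e_j[P_j,m]\in M$. By \eqref{borchers}, $\delta_j\sigma_t=e^{2\pi\e_jt}\sigma_t\delta_j$.

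Call $m\in M$ \emph{smooth} if $a\mapsto\tau_a(m)$ is $C^\infty$ in norm. For probability densities $f\in C_c^\infty((0,\infty)^\ell)$, the elements $\int f(a)\tau_a(m)\,da$ are smooth. They converge to $m$ boundedly and strongly as the support of $f$ shrinks to $0$.

\paragraph{$L^p$ spaces.}
We use Haagerup's spaces $L^p=L^p(M)$, with $\cH=L^2$ and $\Omega=\rho^{1/2}$, where $\rho\in L^1$ is the density of $\omega$. Throughout,
\[
w=1/p,\qquad\theta=\pi/p,\qquad j_z(m)=\rho^{z/2}m\rho^{z/2}.
\]
We need the following standard facts \cite{AM,Hi,Ko1,PX}.
\begin{itemize}
\item[(L1)] $j_w(M)$ is dense in $L^p$ and $j_w(M_+)$ is dense in $L^p_+$, for $1\le p<\infty$.
\item[(L2)] For $m_i\in M$ and $h_i\in L^1_+$, the function $\tr(m_1h_1^{z_1}\cdots m_rh_r^{z_r})$ is bounded and continuous on $\{\operatorname{Re}z_i\ge0,\ \sum z_i=1\}$, and holomorphic in the interior.
\item[(L3)] If faithful functionals $\f,\chi$ have densities $h,k$, then $\Delta_{\f,\chi}^{it}\zeta=h^{it}\zeta k^{-it}$. For $0\le s\le\frac12$ we have $\Delta_{\f,\chi}^s(mk^{1/2})=h^smk^{1/2-s}$, and $Mk^{1/2}$ is a core for this operator.
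\item[(L4)] For $1<p<\infty$ the norm is $C^1$ on $L^p\setminus\{0\}$. Its derivative at a positive unit vector $x$ is $\operatorname{Re}\tr(x^{p-1}\,\cdot)$. For $p\ge2$ the derivative is locally Lipschitz, since $L^p$ is $2$-uniformly smooth.
\end{itemize}
If a state on $M$ has density $\rho^{(1-w)/2}x\rho^{(1-w)/2}$ with $x\in L^p_+$, its divergence from $\omega$ is $D_p=\frac p{p-1}\log\|x\|_p$. Otherwise $D_p=\infty$. The divergences decrease under restriction, and $D_p\to S$ as $p\downarrow1$ for states dominated by a multiple of $\omega$ \cite{BST,Je}.

Since $\tr(j_1(m)n)=\ip{m^*\Omega}{Jn^*\Omega}$, relation \eqref{borchers} gives
\begin{equation}\label{kms}
\tr\big(j_1(\tau_am)\,n\big)=\tr\big(j_1(m)\,\tau_an\big)\qquad(m,n\in M,\ a\ge0).
\end{equation}
So the predual of $\tau_a|_M$ maps $j_1(m)$ to $j_1(\tau_am)$. By Kosaki's interpolation theorem \cite{Ko1}, it induces a strongly continuous contraction semigroup $V_a$, $a\ge0$, on each $L^p$, $1\le p<\infty$, with
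\[
V_aj_w(m)=j_w(\tau_am).
\]
By \eqref{kms}, the semigroups for conjugate exponents are adjoint to each other. If $x\in L^p_+$ represents $\psi|_M$ as above, then
\begin{equation}\label{Dnorm}
D_p(a)=\frac p{p-1}\log\|V_ax\|_p\qquad(a\ge0).
\end{equation}
We write $L_j$ for the generator of $s\mapsto V_{se_j}$ on any $L^p$.

Finally, let $m\in M$ be positive and invertible, let $x=j_w(m)$, and let $\f$ be the faithful functional with density $x^p$. The polar decomposition of $m^{1/2}\rho^{w/2}$ gives $x^{1/2}=b\rho^{w/2}$, with $b\in M$ invertible and $b^*b=m$. By (L3), the operators $Y=\Delta^w$ and $X=\Delta_{\f,\omega}^w$ satisfy
\begin{equation}\label{XY}
X^{1/2}=bY^{1/2},\qquad X=Y^{1/2}mY^{1/2}.
\end{equation}

\section{One-sided null energies}

\begin{definition}
A faithful normal state $\f$ on $M$ is \emph{tame} if there are self-adjoint $K_1,\dots,K_\ell\in M$ such that
\begin{equation}\label{scaling}
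(P_j-K_j)\,\Delta_{\f,\omega}^{it}=e^{2\pi\e_jt}\,\Delta_{\f,\omega}^{it}\,(P_j-K_j)\qquad(t\in\R).
\end{equation}
\end{definition}

The vacuum is tame with $K_j=0$. The next lemma provides many more examples.

\begin{lemma}\label{tame}
Let $1<p<\infty$, and let $m\in\bigcap_j\Dom\delta_j$ be positive and invertible with $\|j_w(m)\|_p=1$. Then the state $\f$ with density $j_w(m)^p$ is tame.
\end{lemma}

\begin{proof}
Fix $j$ and drop it from the notation. Put $q=e^{i\e\theta}$, and note that $0<\theta<\pi$. Let $X,Y,b$ be as in \eqref{XY}.

\emph{Step 1: definition of $K$.} Let $c=(b^*)^{-1}\delta(m)b^{-1}$, a self-adjoint element of $M$, and set
\[
K=-\int_\R\frac{e^{\e(2\theta-\pi)t}}{2\cosh\pi t}\,X^{it}cX^{-it}\,dt .
\]
The integral converges because $|2\theta-\pi|<\pi$, and $K=K^*\in M$. For $\chi,\eta\in\Dom X$, the function
\[
f(z)=e^{\e(2\theta-\pi)z}\ip{X^{1/2-i\bar z}\chi}{cX^{1/2-iz}\eta}
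\]
is continuous on $|\operatorname{Im}z|\le\frac12$ and holomorphic inside. The residue theorem applied to $f(z)/\sinh\pi z$ gives
\[
f(0)=\int_\R\frac{f(t+i/2)+f(t-i/2)}{2\cosh\pi t}\,dt=i\e\big(q\ip\chi{KX\eta}-\bar q\ip{X\chi}{K\eta}\big).
\]
Since $f(0)=\ip{Y^{1/2}\chi}{\delta(m)Y^{1/2}\eta}$, this says
\begin{equation}\label{Keq}
\ip{Y^{1/2}\chi}{[P,m]Y^{1/2}\eta}=q\ip\chi{KX\eta}-\bar q\ip{X\chi}{K\eta}.
\end{equation}

\emph{Step 2: functions of $Y$.} Put $Y_+=qY$ and $Y_-=\bar qY$, and use principal branches of powers. By \eqref{borchers}, $PY_+^{it}=Y_-^{it}P$. We claim that
\begin{equation}\label{fY}
Pg(Y_+)\supset g(Y_-)P
\end{equation}
for every bounded holomorphic $g$ on a sector $|\arg z|<\theta'$ with $\theta<\theta'<\pi$. Indeed, by Fourier inversion in $\log z$, the function $g(z)e^{-(\log z)^2/k}$ has the form $\int\gamma(t)z^{it}dt$ with $\int|\gamma(t)|e^{\theta|t|}dt<\infty$. So it satisfies \eqref{fY}, because $P$ is closed. Now let $k\to\infty$ and use closedness again.

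Fix $\lambda>0$. Then \eqref{fY} applies to
\[
R_\pm=(\lambda+Y_\pm)^{-1},\qquad Z_\pm=Y_\pm^{1/2}R_\pm,\qquad T_\pm=Y_\pm R_\pm .
\]

\emph{Step 3: $1+T_+(m-1)$ maps $\Dom P$ onto $\Dom P$.} For $0\le s\le1$ put $m_s=1+s(m-1)$ and $F_\pm(s)=1+T_\pm(m_s-1)$. With $T_0=Y(\lambda+Y)^{-1}$,
\[
F_\pm(s)=(\lambda+Y)R_\pm\,\big(1-T_0+q^{\pm1}T_0m_s\big),
\]
and $(\lambda+Y)R_\pm$ is bounded with bounded inverse. Given $\nu\in\cH$, let $r=(1-T_0+q^{\pm1}T_0m_s)\nu$ and $\mu=\nu-q^{\pm1}m_s\nu$. Then
\[
\nu=T_0\mu+r,\qquad -q^{\pm1}m_s\nu=(1-T_0)\mu-r .
\]
The imaginary part of the inner product of these two vectors gives
\[
\sin\theta\,\ip\nu{m_s\nu}\le2\|\mu\|\|r\|\le2(1+\|m_s\|)\|\nu\|\|r\|.
\]
Hence $F_\pm(s)$ is bounded below on $\cH$, uniformly in $s$. On $\Dom P$ we have
\[
PF_+(s)=F_-(s)P+sT_-[P,m].
\]
So $F_+(s)$ is also bounded, and uniformly bounded below, on $\Dom P$ with the graph norm. As $F_+(0)=1$, the method of continuity \cite[Thm.~5.2]{GT} shows that $F_+(1)$ is onto $\Dom P$.

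\emph{Step 4: the resolvent of $X$.} By the spectral theorem, for any $\zeta,\gamma\in\cH$,
\begin{equation}\label{solve}
\eta=R_\pm\zeta-Z_\pm\gamma\quad\Longrightarrow\quad Y_\pm^{1/2}\eta=Z_\pm\zeta-T_\pm\gamma,\qquad\lambda\eta+Y_\pm^{1/2}\big(Y_\pm^{1/2}\eta+\gamma\big)=\zeta .
\end{equation}
Let $\zeta\in\Dom P$. By Step 3 there is $\nu\in\Dom P$ with $\nu=Z_+\zeta-T_+(m-1)\nu$. Put
\[
\eta=R_+\zeta-Z_+(m-1)\nu\in\Dom P .
\]
By \eqref{solve}, $Y_+^{1/2}\eta=\nu$ and $\eta=(\lambda+qX)^{-1}\zeta$. With $\gamma=(m-1)P\nu+[P,m]\nu$, relation \eqref{fY} gives
\[
P\eta=R_-P\zeta-Z_-\gamma,\qquad P\nu=Z_-P\zeta-T_-\gamma .
\]
Applying \eqref{solve} again, we get $Y_-^{1/2}P\eta=P\nu$ and
\[
\lambda P\eta+Y_-^{1/2}\big(mY_-^{1/2}P\eta+[P,m]Y_+^{1/2}\eta\big)=P\zeta .
\]
Pair this with $\chi\in\Dom X$, and use \eqref{Keq} together with $qX\eta=\zeta-\lambda\eta$. The result is
\[
\ip{(\lambda+qX)\chi}{(P-K)\eta}=\ip\chi{(P-K)\zeta}.
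\]
Therefore $(P-K)(\lambda+qX)^{-1}\supset(\lambda+\bar qX)^{-1}(P-K)$ for all $\lambda>0$.

\emph{Step 5: imaginary powers.} For $|\arg z|<\pi$,
\[
\int_0^\infty\lambda^{it}\Big(\frac1{\lambda+z}-\frac\lambda{(\lambda+z)^2}\Big)d\lambda=\frac{\pi t}{\sinh\pi t}\,z^{it}.
\]
The integral of the absolute value is a finite constant on the rays $\arg z=\pm\theta$. So the corresponding operator integrals converge strongly. Since $P-K$ is closed, Step 4 yields $(P-K)(qX)^{it}\supset(\bar qX)^{it}(P-K)$ for all real $t$. This is \eqref{scaling}.
\end{proof}

\begin{lemma}[Ward identity]\label{ward}
Let $\f$ be tame with density $h$, and let $0<w\le1$. Then $h^w\in\Dom L_j$ and
\begin{equation}\label{wardeq}
L_jh^w=i\e_j\cos(\pi w)\,[K_j,h^w]-\sin(\pi w)\,(K_jh^w+h^wK_j).
\end{equation}
In particular, for $n\in M$,
\begin{equation}\label{first}
\frac d{ds}\f(\tau_{se_j}n)\Big|_{s=0^+}=\e_j\,\f(i[K_j,n]).
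\end{equation}
\end{lemma}

\begin{proof}
Drop $j$, and put $W(z)=i\e(e^{i\e\pi z}Kh^z-e^{-i\e\pi z}h^zK)$. Then $W(w)$ is the right side of \eqref{wardeq}. By \eqref{borchers} and \eqref{scaling}, the cocycle $u_t=\Delta_{\f,\omega}^{it}\Delta^{-it}=h^{it}\rho^{-it}\in M$ preserves $\Dom P$, and
\[
[P,u_t]=Ku_t-e^{2\pi\e t}h^{it}K\rho^{-it}.
\]
Hence $m_t=\sigma_{-t/2}(u_t)=\rho^{-it/2}h^{it}\rho^{-it/2}$ lies in $\Dom\delta$, and
\[
\delta m_t=e^{-\pi\e t}\sigma_{-t/2}(\delta u_t)=\rho^{-it/2}W(it)\rho^{-it/2}.
\]
Differentiating \eqref{kms} gives $\tr(j_1(\delta n)m_t)=\tr(j_1(n)\delta m_t)$ for $n\in\Dom\delta$. That is,
\[
\tr\big(h^zj_{1-z}(\delta n)\big)=\tr\big(W(z)j_{1-z}(n)\big)
\]
for $z\in i\R$. By (L2) this extends to $0\le\operatorname{Re}z\le1$.

Take $z=w$ and $n=\int_0^s\tau_{re_j}(n')dr$ with $n'\in M$, so that $\delta n=\tau_{se_j}n'-n'$. By adjointness and (L1) we obtain $V_{se_j}h^w-h^w=\int_0^sV_{re_j}W(w)dr$. This proves \eqref{wardeq}. Equation \eqref{first} is the case $w=1$.
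\end{proof}

\begin{lemma}\label{sign}
Let $\f$ be tame and put $C_{jk}=\f(i[K_k,K_j])$. Then $C_{jk}=0$ if $\e_j=\e_k$, and $C_{jk}\ge0$ if $\e_j=+1$ and $\e_k=-1$.
\end{lemma}

\begin{proof}
The operator $P_j-K_j$ is bounded below, and by \eqref{scaling} it is unitarily equivalent to all its positive multiples. So $P_j-K_j\ge0$. Conjugating by $U(se_k)$, $s\ge0$, which commutes with $P_j$, gives $P_j-\tau_{se_k}K_j\ge0$. Thus $N=\tau_{se_k}K_j-K_j\in M$ satisfies $N\le P_j-K_j$. By \eqref{scaling},
\[
\sigma_t^\f(N)\le e^{-2\pi\e_jt}(P_j-K_j)
\]
as forms on $\Dom P_j$. Let $\bar N$ be a $\sigma$-weak cluster point of $\sigma_t^\f(N)$ as $\e_jt\to\infty$. Then $\bar N\le0$, so $\f(N)=\f(\bar N)\le0$. Now \eqref{first} gives $\e_kC_{jk}\le0$ for all $j,k$. Since $C_{jk}=-C_{kj}$, both claims follow.
\end{proof}

\section{The second-order formula}

For a tame state $\f$ and $v\in\R^\ell$, put
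\[
K_v=\sum_jv_jK_j,\qquad\Gamma(v)=\sum_{\e_j=+1,\ \e_k=-1}v_jv_kC_{jk}.
\]
We write $\Var_\f(K)=\f(K^2)-\f(K)^2$.

\begin{proposition}\label{hess}
Let $1<p<\infty$, let $\f$ be tame with density $h$, and put $x=h^w$. Consider either of the following situations.
\begin{itemize}
\item[(i)] $x=j_w(m)$ with $m$ smooth and $\tau_{tv}m\in M$ for small $|t|$. Put $x_t=j_w(\tau_{tv}m)$ and let $t\to0$.
\item[(ii)] $p\ge2$ and $v\ge0$. Put $x_t=V_{tv}x$ and let $t\downarrow0$.
\end{itemize}
Then, with $A=\sin\theta\,K_v$,
\begin{equation}\label{second}
\log\|x_t\|_p=\log\|e^{-tA}xe^{-tA}\|_p-t^2\sin(2\theta)\,\Gamma(v)+o(t^2).
\end{equation}
Moreover,
\begin{equation}\label{bounds}
t^2\Var_\f(A)+o(t^2)\ \le\ \log\|e^{-tA}xe^{-tA}\|_p+2t\f(A)\ \le\ 2p\,t^2\Var_\f(A)+o(t^2).
\end{equation}
\end{proposition}

\begin{proof}
Put $y=h^{1-w}$, $L=\sum_jv_jL_j$ and $B=\cos\theta\sum_j\e_jv_jK_j$. By Lemma~\ref{sign},
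\[
\f(i[A,B])=\sin(2\theta)\,\Gamma(v).
\]
Define $\mathsf a(z)=Az+zA$ and $\mathsf b(z)=i[B,z]$. For the trace pairing, $\mathsf a$ is symmetric and $\mathsf b$ is antisymmetric. Lemma~\ref{ward}, at $w$ and at $1-w$, gives
\[
Lx=(\mathsf b-\mathsf a)x,\qquad Ly=(-\mathsf b-\mathsf a)y .
\]
We compare $x_t$ with $\tilde x_t=e^{t\mathsf b}e^{-t\mathsf a}x=e^{itB}e^{-tA}xe^{-tA}e^{-itB}$. The two curves have the same value and the same derivative at $t=0$. In both situations $\tr(yx_t)$ is $C^2$; in (ii) this holds because its derivative is $\tr(V_{tv}y\cdot Lx)$. Its second derivative at $0$ is
\[
\tr(Ly\cdot Lx)=\tr\big(y\,(\mathsf b-\mathsf a)^2x\big).
\]
The second derivative of $\tr(y\tilde x_t)$ at $0$ is $\tr(y(\mathsf b^2-2\mathsf b\mathsf a+\mathsf a^2)x)$. The difference is $\tr(y\,[\mathsf b,\mathsf a]x)$. Since $[\mathsf b,\mathsf a]$ is the anticommutator with $i[B,A]$, this equals $-2\f(i[A,B])$. Hence
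\[
\tr\big(y(x_t-\tilde x_t)\big)=-t^2\sin(2\theta)\,\Gamma(v)+o(t^2).
\]

Next, integrate the derivative of the norm along the segment from $\tilde x_t$ to $x_t$, using (L4). In (i), $x_t-\tilde x_t=O(t^2)$, and on this segment the derivative of the norm differs from $\operatorname{Re}\tr(y\,\cdot)$ by $o(1)$. In (ii), $x_t-\tilde x_t=o(t)$, and the difference is $O(t)$. In both cases
\[
\|x_t\|_p-\|\tilde x_t\|_p=\tr\big(y(x_t-\tilde x_t)\big)+o(t^2).
\]
As $e^{itB}$ is unitary and $\|x\|_p=1$, this proves \eqref{second}.

For \eqref{bounds} we may subtract a scalar from $A$ and assume $\f(A)=0$. H\"older's inequality gives
\[
\|e^{-tA}xe^{-tA}\|_p\ge\tr(ye^{-tA}xe^{-tA})=1+t^2\big(\f(A^2)+\tr(yAxA)\big)+O(t^3),
\]
and $\tr(yAxA)\ge0$. This is the lower bound.

For the upper bound, apply the three lines theorem on $0\le\operatorname{Re}z\le1$ to $\tr(e^{-ptzA}h^{z/2}k^{1-z/2}u)$. Here $k$ is the density of a state and $u\in M$ is a contraction. Taking $z=w$ and the supremum over $k,u$ gives $\|e^{-tA}h^{w/2}\|_{2p}\le\|e^{-ptA}h^{1/2}\|_2^w$. Therefore
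\[
\|e^{-tA}xe^{-tA}\|_p\le\f(e^{-2ptA})^{1/p}=1+2pt^2\f(A^2)+O(t^3).\qedhere
\]
\end{proof}

The coefficient $\sin(2\pi/p)$ in \eqref{second} changes sign at $p=2$. This is the origin of the threshold.

\section{Proof of Theorem \ref{main}}

Replacing $\psi$ by $\psi\circ\tau_c$ shifts the argument of $D_\alpha$ by $c$. We use this freely to move the origin.

\subsection{The case $\alpha=p>1$}\label{sec:p}
Let $m$ be smooth, positive and invertible. Consider $f(t)=\log\|V_{a+tv}j_w(m)\|_p$ on an open interval where all components of $a+tv$ are positive. At any point $t_0$ of this interval, apply Lemma~\ref{tame} and Proposition~\ref{hess}(i) to the normalised multiple of $\tau_{a+t_0v}m$. By Lemma~\ref{sign} and admissibility, $\sin(2\theta)\Gamma(v)\le0$. So \eqref{second} and \eqref{bounds} give
\[
\liminf_{t\to0}\frac{f(t_0+t)+f(t_0-t)-2f(t_0)}{t^2}\ge0 .
\]
A continuous function with this property is convex. Indeed, for $\eta>0$, the function $f(t)+\eta t^2$ minus an affine function can have no interior maximum.

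By (L1) and smoothing, the elements $j_w(m)$ just considered are dense in $L^p_+$. The $V_a$ are strongly continuous contractions. Hence \eqref{Dnorm} shows that if $D_p(c)<\infty$, then $D_p$ is continuous on $c+[0,\infty)^\ell$ and convex there in the direction $v$.

Now suppose that $D_p(a+tv)<\infty$ for $t$ in an interval $I$. Let $\mathbf 1=(1,\dots,1)$ and $\eta>0$. Taking $c=a+t_0v$ shows that $t\mapsto D_p(a+tv+\eta\mathbf 1)$ is convex near each $t_0\in I$, hence on $I$. Letting $\eta\downarrow0$ proves convexity of $D_p(a+tv)$ on $I$.

If $v\ge0$, this function is non-increasing. The set where it is finite is then an interval, so the function is convex on all of $\R$.

\subsection{The case $\alpha=1$}
For a normal state $\psi$ on $M$ and $a\ge0$, write $S(\psi;a)=S(\psi|_{M(a)}\|\omega|_{M(a)})$. A $1$-admissible direction is $p$-admissible for $1<p<2$. Letting $p\downarrow1$, we get convexity of $S(\psi;\cdot)$ in such directions whenever $\psi$ is dominated by a multiple of $\omega$.

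The nested case is extended to all states by approximation in \cite{F1}. Here we need an approximation that works for all the algebras $M(a)$ at once, even if $S(\psi;0)=\infty$.

\begin{lemma}\label{approx}
Let $\psi$ be a normal state on $M$, $r>1$ and $\eta>0$. There is a normal state $\psi'$, dominated by a multiple of $\omega$, such that $\|\psi'-\psi\|<\eta$ and
\begin{equation}\label{appr}
S(\psi';ra)\le(1+\eta)S(\psi;a)+\eta\qquad\text{for all }a\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $r$ and $\eta$ are arbitrary, it suffices to prove two weaker statements and apply them in succession:
\begin{itemize}
\item[(1)] the lemma holds with domination replaced by $S(\psi';0)<\infty$;
\item[(2)] the lemma holds if $S(\psi;0)<\infty$.
\end{itemize}
In both we may assume that $\psi$ is faithful, because mixing with $\omega$ does not increase any $S(\psi;a)$.

Let $k$ be the density of $\psi$ and $\Lambda=\Delta_{\omega,\psi}$. For a probability density $g$ on $\R$, put $\hat g(s)=\int g(t)e^{its}dt$ and
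\[
z=\int g(t)\rho^{it}k^{-it}dt\in M,\qquad\Psi=zk^{1/2}=\hat g(\log\Lambda)k^{1/2},\qquad\gamma=1-\|\Psi\|^2 .
\]
Then $\|z\|\le1$. Let $\psi'$ be the state given by $\Psi/\|\Psi\|$. As $g$ concentrates at $0$, we have $\gamma\to0$ and $\psi'\to\psi$ in norm.

By convexity of the squared norm,
\[
\|n\Psi\|^2\le\int g(t)\,\psi(\sigma_{-t}(n^*n))\,dt\qquad(n\in M).
\]
So $\bar\psi=\int g(t)\,\psi\circ\sigma_{-t}\,dt$ equals $(1-\gamma)\psi'+\gamma\chi$ for some state $\chi$. Donald's identity \cite[Ch.~5]{OP} gives $(1-\gamma)S(\psi';ra)\le S(\bar\psi;ra)+H_2(\gamma)$, where $H_2$ is the binary entropy. By convexity and lower semicontinuity of $S$,
\begin{equation}\label{avg}
(1-\gamma)S(\psi';ra)\le H_2(\gamma)+\int g(t)\,S(\psi\circ\sigma_{-t};ra)\,dt .
\end{equation}
Put $t_0=(\log r)/2\pi$. For $|t|\le t_0$, \eqref{borchers} gives $\sigma_{-t}(M(ra))\subset M(a)$, so $S(\psi\circ\sigma_{-t};ra)\le S(\psi;a)$. For every $t$, the same quantity is at most $S(\psi;0)$.

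\emph{Proof of (1).} Take $g\in C_c^\infty(-t_0,t_0)$ with small support. Then \eqref{avg} gives \eqref{appr}. Kosaki's formula \cite{Ko2} expresses the entropy of the functional $\ip\Psi{\cdot\,\Psi}$ relative to $\omega$ as
\[
\sup_N\sup_{n(\cdot)}\Big\{\|\Psi\|^2\log N-\int_{1/N}^\infty\Big(\|\Psi-n(t)\Psi\|^2+t^{-1}\omega\big(n(t)n(t)^*\big)\Big)\frac{dt}t\Big\},
\]
where $n(\cdot)$ runs over $M$-valued step functions. We have $\omega(nn^*)\ge\omega(nzz^*n^*)=\|\Lambda^{1/2}n\Psi\|^2$. So the bracket in the integral is at least
\[
\inf_\zeta\big(\|\Psi-\zeta\|^2+t^{-1}\|\Lambda^{1/2}\zeta\|^2\big)=\ip\Psi{\Lambda(t+\Lambda)^{-1}\Psi}.
\]
The entropy is therefore at most
\[
\sup_N\ip\Psi{-\log(\Lambda+1/N)\Psi}\le\sup_s|s||\hat g(s)|^2<\infty .
\]

\emph{Proof of (2).} Take for $g$ a narrow Gaussian. Then \eqref{avg} gives \eqref{appr}, because $S(\psi;0)\int_{|t|>t_0}g$ is small. Also $e^{-s/2}\hat g(s)=\hat g_1(s)$ for some $g_1\in L^1(\R)$. Hence
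\[
\Psi=\hat g_1(\log\Lambda)\rho^{1/2}=\rho^{1/2}z_1,\qquad z_1=\int g_1(t)\rho^{it}k^{-it}dt\in M .
\]
So $\Psi\Psi^*\le\|z_1\|^2\rho$, and $\psi'$ is dominated by a multiple of $\omega$.
\end{proof}

To finish the proof, let $a_t=(1-t)a_0+ta_1$, $0\le t\le1$, be a segment in a $1$-admissible direction. We may assume $a_0,a_1\ge0$. Choose $\psi_i$ by Lemma~\ref{approx}, with $r_i\downarrow1$ and $\eta_i\downarrow0$. Convexity for $\psi_i$ gives
\[
S(\psi_i;r_ia_t)\le(1+\eta_i)\big((1-t)S(\psi;a_0)+tS(\psi;a_1)\big)+\eta_i .
\]
The left side is $S(\psi_i\circ\tau_{r_ia_t}\|\omega)$, computed on $M$, and $\psi_i\circ\tau_{r_ia_t}\to\psi\circ\tau_{a_t}$ in norm. Lower semicontinuity completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}

Every normal state on $M$ is a vector state, so it suffices to construct states on $M$.

\subsection{Timelike directions, $1\le\alpha<2$}
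Let $n=n^*\in M$ with $\omega(n)=0$ and $\|n\|\le1$. For $|s|\le\frac12$, let $\psi_s$ be the state with density $j_1(1+sn)$. Put $\xi=\Delta^{1/4}n\Omega$. We first show that, for $1\le p<2$,
\begin{equation}\label{quad}
D_p(\psi_s\|\omega)=\tfrac12s^2\ip\xi{G_p(\log\Delta)\xi}+O(s^3),
\end{equation}
where
\[
G_p(u)=\frac p{p-1}\,\frac{\sinh((1-w)u/2)}{\sinh(wu/2)}\quad(p>1),\qquad G_1(u)=\frac{u/2}{\sinh(u/2)} .
\]

Let $1<p<2$, $Q(s)=\|j_w(1+sn)\|_p^p$ and $X_s=Y^{1/2}(1+sn)Y^{1/2}$. By (L3), (L4) and \eqref{XY},
\[
Q'(s)=p\tr\big(j_w(1+sn)^{p-1}j_w(n)\big)=p\ip{Y^{1/2}n\Omega}{X_s^{p-1}\Omega}.
\]
Put $\kappa=\pi^{-1}\sin\pi(p-1)$, $Z=Y^{1/2}(\lambda+Y)^{-1}$ and $T=Y(\lambda+Y)^{-1}$. We use the identities
\[
z^{p-1}-1=\kappa\int_0^\infty\lambda^{p-1}\Big(\frac1{\lambda+1}-\frac1{\lambda+z}\Big)d\lambda,\qquad
(\lambda+Y)^{-1}-(\lambda+X_s)^{-1}=sZn(1+sTn)^{-1}Z .
\]
The second follows from \eqref{solve} with $q=1$. Since $Y\Omega=\Omega$ and $\omega(n)=0$, they give
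\[
Q'(s)=ps\kappa\int_0^\infty\frac{\lambda^{p-1}}{1+\lambda}\ip{Tn\Omega}{n(1+sTn)^{-1}\Omega}\,d\lambda .
\]
Because $\|Y^{p/2}n\Omega\|=\|n\Omega\|\le1$, we have $\|Tn\Omega\|\le\min(1,\lambda^{-p/2})$. So the integral converges absolutely. Replacing $(1+sTn)^{-1}$ by $1$ changes $Q'(s)$ by $O((p-1)s^2)$, uniformly as $p\downarrow1$. The remaining term is
\[
ps\Big\langle n\Omega,\frac{Y(Y^{p-1}-1)}{Y-1}\,n\Omega\Big\rangle=(p-1)s\ip\xi{G_p(\log\Delta)\xi}.
\]
Since $0<G_p\le p$, this proves \eqref{quad}, with an error that is uniform as $p\downarrow1$. The case $p=1$ follows in the limit.

Now suppose that $D_p$ is convex on $[0,\infty)^2$ in the timelike direction $v$, for all the states $\psi_s$. Composing $\psi_s$ with $\tau_a$ replaces $n$ by $\tau_an$. Continuing \eqref{borchers} analytically to $t=-i/4$ gives $\Delta^{1/4}\tau_a(n)\Omega=e^{-a\cdot P}\xi$. Put $a(t)=(1,1)+tv$. By \eqref{quad}, the function
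\begin{equation}\label{form}
t\mapsto\ip{e^{-a(t)\cdot P}\xi}{G_p(\log\Delta)\,e^{-a(t)\cdot P}\xi}
\end{equation}
is convex on the interval where $a(t)\ge0$. Real multiples of the vectors $\xi$ are dense in the $J$-invariant vectors orthogonal to $\Omega$. The operators in \eqref{form} are bounded and commute with $J$. So \eqref{form} is convex for every $\xi\perp\Omega$.

Let $\cH_1\ne0$ be the spectral subspace on which $P_+>0$ and $P_->0$. On $\cH_1$ write $P_\pm=\mu e^{\pm\beta}$. By \eqref{borchers}, $\Delta^{it}$ commutes with $\mu$ and translates $\beta$ by $-2\pi t$. By the Stone--von Neumann theorem, $\cH_1=L^2(\R,d\beta)\otimes\mathcal K$, with $\mu$ acting on $\mathcal K$. Since $p<2$, the positive function $G_p$ is integrable. Hence $G_p(\log\Delta)$ is convolution in $\beta$ with a continuous function $\gamma$, and $\gamma(0)>0$.

Take $\xi=e^{P_++P_-}(f\otimes\zeta)$, where $f\in C_c(\R)$ and $\zeta\ne0$ has compact spectral support for $\mu$. Put $e(\beta)=v_+e^\beta+v_-e^{-\beta}$. The second derivative of \eqref{form} at $0$ is
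\[
\|\mu\zeta\|^2\iint\overline{f(\beta)}f(\beta')\,\big(e(\beta)+e(\beta')\big)^2\gamma(\beta-\beta')\,d\beta\,d\beta' .
\]
So the continuous kernel $(e(\beta)+e(\beta'))^2\gamma(\beta-\beta')$ is positive semidefinite. As $v_+v_-<0$, the function $e$ has exactly one zero $\beta_0$. The kernel vanishes at $(\beta_0,\beta_0)$, but not at $(\beta_0,\beta')$ for $\beta'\ne\beta_0$ near $\beta_0$. This contradicts the Cauchy--Schwarz inequality and proves (a).

\subsection{Spacelike directions, $\alpha=p>2$}
We may assume $v_\pm>0$. For a tame state write $C=\f(i[K_-,K_+])$ and $K=K_v$, so that $\Gamma(v)=v_+v_-C$. Now $\sin2\theta>0$. Suppose that
\[
2p\sin^2\theta\,\Var_\f(K)<\sin(2\theta)\,v_+v_-C .
\]
Then, by Proposition~\ref{hess}(ii), $\log\|V_{tv}h^w\|_p$ lies strictly below its tangent at $0$ for small $t>0$, so it is not convex. By \eqref{Dnorm}, the state with density proportional to $\rho^{(1-w)/2}h^w\rho^{(1-w)/2}$ is the required example. It therefore suffices to find tame states on tensor powers with $C>0$ and $\Var(K)/C$ arbitrarily small.

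\emph{Step 1: there is a tame state with $C>0$.} Otherwise $\Gamma=0$ for all tame states, by Lemma~\ref{sign}. Section~\ref{sec:p} would then prove convexity of $D_{3/2}$ in every direction, contradicting (a). Fix a tame $\f$ with $C>0$.

\emph{Step 2: operations on tame states.} Tensor products of tame states are tame. The operators $K_\pm$ add, and so do the numbers $C$.

Let $u\in M$ be a smooth unitary, and put $b_\pm=u^*[P_\pm,u]$. The state $\f^u=\f(u^*\cdot u)$ has relative modular operator $u\Delta_{\f,\omega}u^*$. So it is tame, with $K^u_\pm=u(K_\pm+b_\pm)u^*$. By \eqref{first}, $\f([K_\pm,n])=\f([P_\pm,n])$ for smooth $n$. Hence
\[
C^u-C=i\f\big([P_-,b_+]-[P_+,b_-]+[b_-,b_+]\big)=0,
\]
because $[P_\mp,b_\pm]=-b_\mp b_\pm+u^*[P_-,[P_+,u]]$. Define $\partial n=i[v_+P_++v_-P_-,n]$ for smooth $n$. Then
\[
\f(\partial n)=\f(i[K,n]),\qquad\Var_{\f^u}(K^u)=\Var_\f(K-iu^*\partial u).
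\]
These statements hold for any tame state in any wedge system, in particular in tensor powers.

\emph{Step 3: reducing the variance.} We use a unitary of spin-squeezing type \cite{KU}. Since $\f(i[K,K_+])=v_-C\ne0$, there is a smooth self-adjoint $n'$ with $\f(n')=0$ and $\f(\partial n')=1$. Fix an integer $R\ge1$. By smoothing $\f(K)-K$ and centring, choose a smooth self-adjoint $n$ with
\[
\f(n)=0,\qquad R\Var_\f(K+n)\le1,\qquad R\,|\f(\partial n)|\le1 .
\]
The last condition can be met because $\f(\partial n)=\f(i[K,n+K-\f(K)])$.

Let $\Phi=\f^{\otimes(R+1)N}$ and $\|T\|_\Phi=\Phi(T^*T)^{1/2}$. Let $E$ be the sum of the copies of $n$ in the first $RN$ factors, and $E'$ the sum of the copies of $n'$ in the last $N$ factors. Put $\Theta=EE'/N$ and $u=e^{i\Theta}$. Then $u$ is smooth, and
\[
-iu^*\partial u=\frac1N\int_0^1e^{-is\Theta}\big(\partial E\cdot E'+\partial E'\cdot E\big)e^{is\Theta}\,ds .
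\]
We let $N\to\infty$ with $R,n,n'$ fixed. We have $\|[E,\partial E]\|=O(N)$ and
\[
e^{-is\Theta}\partial E\,e^{is\Theta}-\partial E=-i\int_0^se^{-ir\Theta}[E,\partial E]e^{ir\Theta}dr\cdot\frac{E'}N .
\]
Also $\|E'^2\|_\Phi=O(N)$, since $E'$ is a sum of $N$ bounded, independent, centred variables. The same statements hold with $E$ and $E'$ exchanged. So removing the conjugation by $e^{is\Theta}$ changes $-iu^*\partial u$ by $O(1)$ in $\|\cdot\|_\Phi$.

By independence, $\|(\partial E-RN\f(\partial n))E'\|_\Phi$ and $\|(\partial E'-N)E\|_\Phi$ are $O(N)$. Hence
\[
\big\|-iu^*\partial u-E-R\f(\partial n)E'\big\|_\Phi=O(1).
\]
The variance of the total $K$ of the tame state $\Phi^u$ is therefore
\[
RN\Var_\f(K+n)+N\Var_\f\big(K+R\f(\partial n)n'\big)+O(\sqrt N)\le N\big(1+(\|K\|+\|n'\|)^2\big)+O(\sqrt N).
\]
By Step 2, its commutator term is $(R+1)NC$. Since $n'$ does not depend on $R$, the ratio is as small as we wish if first $R$ and then $N$ is large. This proves (b). \qed

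\section{Geometric applications}\label{sec:geo}

In $\R^{d+1}$, $d\ge2$, use coordinates $u=x^1+x^0$, $\bar u=x^1-x^0$ and $y\in\R^{d-1}$. A cut of the null plane $\bar u=0$ is a graph $u=C(y)$.

For the massive free scalar field, Morinelli, Tanimoto and Wegener \cite{MTW} decompose the one-particle space as a direct integral over $y$ of $U(1)$-current spaces. The algebra $\cA(C)$ of a continuous cut is the second quantisation of the direct integral of the standard subspaces of the half-lines $(C(y),\infty)$. The fibrewise translations by continuous profiles $f\ge0$ commute, have positive generators, and map $\cA(C)$ onto $\cA(C+f)$.

\begin{corollary}
For every normal state $\psi$ of the free field, the functional $S[C]=S(\psi|_{\cA(C)}\|\omega|_{\cA(C)})$ satisfies
\[
S[(1-t)C_0+tC_1]\le(1-t)S[C_0]+tS[C_1]\qquad(0<t<1)
\]
for all continuous cuts $C_0,C_1$. The same holds for $D_\alpha$, $1<\alpha<\infty$, if it is finite along the segment.
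\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $M=\cA(\min(C_0,C_1))$, with the profiles $(C_0-C_1)_+$ and $(C_1-C_0)_+$. The segment is $a=(1-t,t)$.
\end{proof}

For affine cuts, no free field structure is needed. The Poincar\'e transformations
\[
g(c,b):(u,\bar u,y)\mapsto\big(u+c+b\cdot y-\tfrac14|b|^2\bar u,\ \bar u,\ y-\tfrac12b\bar u\big),\qquad(c,b)\in\R\times\R^{d-1},
\]
form the abelian group of null translations and null rotations. They map $W$ to the wedges
\[
W(c,b)=\{\bar u>0,\ u>c+b\cdot y+\tfrac14|b|^2\bar u\},
\]
whose edges are the cuts $u=c+b\cdot y$. The wedges of \cite{CLR} are those with $b=0$.

\begin{corollary}
Let $O\mapsto\cA(O)$ be an isotonous, Poincar\'e covariant net of von Neumann algebras on the open subsets of $\R^{d+1}$. Assume that the invariant vector $\Omega$ is cyclic for every non-empty $O$ and separating for wedges. Assume also the Bisognano--Wichmann property: $\Delta_W^{-it}$ implements the boost $(u,\bar u)\mapsto(e^{2\pi t}u,e^{-2\pi t}\bar u)$. Then, for every normal state $\psi$, the function
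\[
(c,b)\mapsto S\big(\psi|_{\cA(W(c,b))}\,\big\|\,\omega|_{\cA(W(c,b))}\big)
\]
is convex on $\R^d$. The same holds for $D_\alpha$, $1<\alpha<\infty$, on every convex set on which it is finite.
\end{corollary}

\begin{proof}
We use the modular intersection argument of Borchers and Wiesbrock \cite{Bo2,Wi2}. By covariance it suffices to treat a line $W_\lambda=W(\lambda c,\lambda b)$. Let $G(\lambda)$ implement $g(\lambda c,\lambda b)$, and let $\Delta_0,\Delta_1$ be the modular operators of $\cA(W_0),\cA(W_1)$. Then $\Delta_k^{-it}G(\lambda)\Delta_k^{it}=G(e^{2\pi t}\lambda)$ for $k=0,1$.

For $\bar u>0$, the function $\lambda\mapsto u-\lambda(c+b\cdot y)-\frac14\lambda^2|b|^2\bar u$ is concave. So $W_\lambda\cap W_{\lambda''}\subset W_{\lambda'}$ whenever $\lambda\le\lambda'\le\lambda''$. It follows that $N=\cA(W_0\cap W_1)$ satisfies $\Delta_k^{-it}N\Delta_k^{it}\subset N$ for $t\ge0$ and $k=0,1$. Also $W_0\cap W_1\ne\emptyset$, so $\Omega$ is cyclic for $N$.

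The structure theorem for half-sided modular inclusions \cite{Wi1,AZ} now gives operators $P_0,P_1\ge0$ annihilating $\Omega$, such that $N=\Ad e^{iP_k}(\cA(W_k))$ and $\Ad e^{isP_k}(N)\subset N$ for $s\ge0$. Put $\lambda=1-e^{-2\pi t}$. By \eqref{borchers} for $N$, we have $\Delta_k^{it}=e^{-i\lambda P_k}\Delta_N^{it}$. Hence, for $\lambda<1$,
\[
e^{-i\lambda P_1}e^{i\lambda P_0}=\Delta_1^{it}\Delta_0^{-it}=G(1)\Delta_0^{it}G(-1)\Delta_0^{-it}=G(\lambda).
\]
The group law for $G$ shows that $e^{i\lambda P_0}$ and $e^{-i\lambda'P_1}$ commute for $\lambda,\lambda'<0$. So $P_0$ and $P_1$ commute strongly, and $G(\lambda)=e^{-i\lambda P_1}e^{i\lambda P_0}$ for all $\lambda$.

Thus $P_0,P_1$ form a translation system for $N$ with both signs $+1$, and $\cA(W_\lambda)=N(\lambda-1,-\lambda)$. Theorem~\ref{main} applies.
\end{proof}

\end{document}
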